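\documentstyle[12pt]{article}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\bea{\begin{eqnarray}}
\def\eea{\end{eqnarray}}
\def\Tt{\tilde T}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title{\bf Thermopower and transverse Nernst--Ettingshausen effect of hot
carriers at the acoustic instability threshold for a wave-number dependent
drift of phonons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The thermopower and the Nernst--Ettingshausen (NE) coefficient of hot
nondegenerate carriers are obtained for arbitrary anisotropy of the phonon
distribution, degree of drag and nonquantizing magnetic field. The
dependence of the phonon drift on wave number and position is retained.

This changes the known behavior near the acoustic instability threshold.
For a temperature gradient across the current the coefficients are finite at
the threshold under both thermal and mutual drag. Under thermal drag they
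grow as $(E_c-E)^{-1/2}$ and then saturate; the whole crossover is found in
closed form. For a gradient along the current and frequent interelectronic
collisions the thermopower has a simple pole, even under pure mutual drag.
\end{abstract}

\section{Introduction}

The phonon drag thermopower has been studied since the work of Herring
\cite{Her}. The linear theory with mutual drag of electrons and phonons is
developed in \cite{GM,Kul}, and its hydrodynamic limit in \cite{LS}.
Transport at drift velocities close to the sound velocity $s$ is again a
subject of experiment \cite{exp}.

For hot electrons, Wu, Horing and Cui \cite{WHC} calculated the drag
thermopower from balance equations. They replaced the phonon distribution in
the gradient term by the equilibrium one. Babaev {\it et al.} \cite{BGTT}
included phonon heating and mutual drag, for small phonon anisotropy. Both
approximations fail near the acoustic instability threshold (AIT).

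The closest work is that of Gassym and Hasanov \cite{GH}, who used the
strongly anisotropic distribution found by Gassymov \cite{Gas}. They
concluded that the phonon parts of the thermopower and NE voltage diverge at
the AIT under thermal drag, as $\ln[1/(1-u)]$, and remain finite under mutual
drag. Here $u$ is the phonon drift velocity in units of $s$. In \cite{GH},
$u$ is taken out of the integrals over the phonon momentum $q$, its spatial
gradient is omitted, and one friction factor is used for all directions.

The present work removes these three simplifications. A formula for both
coefficients is derived in Sec.~3. Their finiteness at the AIT for a
transverse gradient is shown in Sec.~4, and the pole of the longitudinal
thermopower is found in Sec.~5. Thus it is the direction of the gradient, and
not the type of drag, that decides whether a divergence occurs.

Some ingredients are known. The acoustic gain depends on $q$ \cite{Pus}, and
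amplified noise can narrow into a single wave \cite{GGKK}. The finite capacity
of the modes near the gain maximum, used in Sec.~4, is Einstein's argument for
the Bose gas; Fr\"ohlich \cite{Fro} applied it to pumped vibrations. I have not
found the thermoelectric results below in earlier work.

As in \cite{GH}, electrons are treated in the diffusion approximation and
the long wavelength phonons are classical:
\beq
f=f_0\left(1+\frac{{\bf p}\cdot{\bf v}(\varepsilon)}{T_e}\right),\qquad
f_0=e^{(\zeta-\varepsilon)/T_e},\qquad
N({\bf q})=\frac{\Theta(q,{\bf n})}{sq},\qquad {\bf n}=\frac{\bf q}{q}.
\eeq
The spectrum is isotropic and $m(\varepsilon)=p\,dp/d\varepsilon$. The
concentration $n_0$ is fixed, and the lattice temperature $T$ is a prescribed
function of position. The charge $e$ is taken positive; for electrons the signs
of ${\bf E}$ and ${\bf H}$ are to be reversed.

\section{The Kinetic Equations and Their Homogeneous Solutions}

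Write $\int_q=\int_0^\infty q^2dq/(2\pi^2\hbar^3)$, let $\la\ldots\ra$ be the
average over ${\bf n}$, and put
\beq
(\psi,\chi)=\int_0^\infty\frac{p^3f_0\,\psi\chi\,d\varepsilon}{3\pi^2\hbar^3T_e},
\qquad
\bar\psi(q)=\frac{\int_{\varepsilon(q/2)}^\infty m^2f_0\,\psi\,d\varepsilon}
{\int_{\varepsilon(q/2)}^\infty m^2f_0\,d\varepsilon}.
\eeq
Then $(1,1)=n_0$, and the current is ${\bf J}=e(1,{\bf v})$.

A phonon is absorbed with probability
$W_qN\delta(\varepsilon'-\varepsilon-sq)$. To lowest order in the ratio of $s$
to the thermal velocity,
$(N+1)f'-Nf=f_0[1-(1-{\bf n}\cdot{\bf v}/s)\Theta/T_e]$. Integration over
${\bf p}$ gives the phonon--electron collision frequency
\beq
\beta_e=\frac{sW_q}{2\pi^2\hbar^3T_e}\int_{\varepsilon(q/2)}^\infty
m^2f_0\,d\varepsilon .
\eeq
Let $\beta_0(q,T)$ be the collision frequency with thermal phonons and
boundaries, and put
\[
\beta=\beta_e+\beta_0,\qquad \rho=\beta_e/\beta,\qquad \ell=s/\beta,\qquad
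\Tt=T+\rho(T_e-T).
\]
The phonon equation, the electron equation multiplied by an arbitrary
$\psi(\varepsilon){\bf p}$, and the energy balance are
\beq
\ell\,{\bf n}\cdot\nabla\Theta=\Tt-(1-{\bf n}\cdot{\bf u})\Theta,\qquad
{\bf u}(q)=\rho\,\bar{\bf v}/s, \label{ph}
\eeq
\beq
\Bigl(\psi,\;e{\bf E}'-\frac{\varepsilon-\zeta}{T_e}\nabla T_e
+\frac ec{\bf v}\times{\bf H}-C{\bf v}\Bigr)
=\int_q\frac{\beta_e}{s}\Bigl\la{\bf n}\,\Theta\;
\overline{\psi\,({\bf n}\cdot{\bf v}/s-1)}\Bigr\ra, \label{el}
\eeq
\beq
\nabla\cdot(\varepsilon,{\bf v})={\bf J}\cdot{\bf E}-P_0
-\int_q\beta_e\bigl\la T_e-(1-{\bf n}\cdot\bar{\bf v}/s)\Theta\bigr\ra .
\label{en}
\eeq
Here ${\bf E}'={\bf E}-\nabla\zeta/e$ and $C=m\nu_i+C_{ee}$, where $\nu_i$ is
the impurity collision frequency. The interelectronic operator $C_{ee}$ is
symmetric, nonnegative and annihilates constants. The term $P_0(T_e,T)\ge0$
is any additional cooling, for example by optical phonons. All rates are
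smooth.

Let ${\bf E}\parallel{\bf H}\parallel\hat y$ and $\mu=n_y$. In a homogeneous
state ${\bf v}\parallel\hat y$ and $\Theta_0=\Tt/(1-u\mu)$, as in \cite{Gas}.
The angular averages reduce to three functions,
\beq
d(u)=\frac{{\rm artanh}\,u-u}{u^3}=\sum_{j\ge0}\frac{u^{2j}}{2j+3},\qquad
b=\frac{1-(1-u^2)d}{2},\qquad g=b'=\frac{d-b}{u}.
\eeq
The factor $\delta(u)$ of \cite{GH} equals $3d$. With $D=1-u\mu$, direct
integration gives
\bea
&&\la1/D\ra=1+u^2d,\qquad \la\mu/D\ra=ud,\qquad
\la\mu^2/D\ra=\la n_z^2/D^2\ra=d,\nonumber\\
&&\la n_z^2/D\ra=b,\qquad \la n_z^2\mu/D^2\ra=g. \label{ang}
\eea
Equations (\ref{el}) and (\ref{en}) become
\bea
(\psi,eE-Cv)&=&\frac1{s^2}\int_q\beta_e\Tt\,d(u)
\bigl[\overline{\psi v}-\rho\,\bar\psi\,\bar v\bigr], \label{h1}\\
JE&=&P_0+\int_q\beta_0\bigl[\Tt(1+u^2d)-T\bigr]. \label{h2}
\eea

These equations already restrict the singularity. For $\psi=v$ the right side
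of (\ref{h1}) is nonnegative, so $JE\ge(v,m\nu_iv)$. The Schwarz inequality
then gives $J\le\sigma_iE$, where $\sigma_i=e^2(1,1/m\nu_i)$. For $T_e\ge T$,
Eq.~(\ref{h2}) yields
\beq
\int_q\beta_0\Tt\,u^2d(u)\le\sigma_iE^2 .
\eeq
Hence a $q$-independent $u$ cannot reach unity at a finite field.

\section{Thermopower and Nernst--Ettingshausen Coefficient in an Arbitrary
Magnetic Field}

Let $\nabla T\parallel\hat z$ and $J_x=J_z=0$, and define
$E'_z=\alpha\,\partial_zT$ and $E_x=HQ\,\partial_zT$. A dot will denote the
total derivative with respect to $T$ along the homogeneous states at fixed $E$.
To first order in the gradient, Eq.~(\ref{ph}) gives
\beq
\Theta_1=\frac{\Tt\,{\bf n}\cdot{\bf u}_\perp}{D^2}
-\frac{\ell n_z}{D}\,\partial_z\frac{\Tt}{D}.
\eeq
This is odd under a rotation by $\pi$ about $\hat y$, so $T_e$ and $v_y$ get no
first order correction. Insert $\Theta_1$ in (\ref{el}), and use (\ref{ang})
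and $D^{-1}\partial_zD^{-1}=\frac12\partial_zD^{-2}$. For $w=v_z+iv_x$ and
$\omega=eH/c$ the result is
\beq
e(E'_z+iE_x)=(K+i\omega)w+\Sigma\,\partial_zT,\qquad
\Sigma=\frac{\varepsilon-\zeta}{T_e}\,\dot T_e+G, \label{tr}
\eeq
where
\bea
(\psi,Kw)&=&(\psi,Cw)+\frac1{s^2}\int_q\beta_e\Tt\Bigl\{b\,\overline{\psi w}
+\rho\bar w\bigl[g\,\overline{\psi v}/s-d\,\bar\psi\bigr]\Bigr\},\\
(\psi,G)&=&\int_q\rho\bigl[\bar\psi\,{\cal D}d
-\overline{\psi v}\,{\cal D}g/s\bigr],\qquad
{\cal D}h=h\,\dot{\Tt}+\frac{\Tt}{2}\,\dot h . \label{G}
\eea
Let $\Pi$ project on the currentless functions, $(1,w)=0$, and let ${\cal R}$
be the inverse of $\Pi(K+i\omega)\Pi$ on them. Projection of (\ref{tr}) gives
$w=-{\cal R}\Pi\Sigma\,\partial_zT$. Its scalar product with $1$ then gives
\beq
en_0(\alpha+iHQ)=(1,\Sigma)-(1,K{\cal R}\Pi\Sigma). \label{main}
\eeq

Two checks are available. Since $b+ug=d$, Eq.~(\ref{h1}) is equivalent to
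$Kv=eE$, as rotational invariance demands. At $E=0$ the phonon part of the
first term in (\ref{main}) is $\frac13\int_q\rho$, which is Herring's result
with the saturation factor $\beta_e/\beta$.

Equation (\ref{main}) differs from the formulas of \cite{GH} in two ways that
matter near the AIT. The transverse friction contains $b$, which tends to
$1/2$ while $d$ diverges. The drag force contains
$\dot d\simeq\dot u/[2(1-u)]$, which is more singular than $d$.

\section{The Coefficients Near the Instability Threshold}

Call a state critical if $u(q)$ has a single maximum equal to $1$ at $q_*>0$,
with $a=-u''(q_*)/2>0$, and $|u|<1$ elsewhere. For nearby states put
$\Delta=1-\max u$. An asterisk denotes the value at the maximum.

\subsection{Arbitrary Degree of Drag}

In this subsection $v$, $w$ and $\psi$ are expanded in $M$ smooth, polynomially
bounded functions that include the constant. This is the usual moment method
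\cite{Koh}, and $M$ is arbitrary but finite. Let $y$ stand for the coefficients
of $v$ together with $T_e$ and $T$.

{\bf 1.} Near the maximum choose a smooth coordinate $\xi(q,y)$ such that
$1-u=\Delta+\xi^2$, so that $\xi\simeq\sqrt a\,(q-q_*)$. Near $u=1$ both $d$ and
$g$ are equal to $-\frac12\ln(1-u)$ times a smooth function with value $1$ at
$u=1$, plus a smooth function. Therefore every integral of $d$, $g$ or $b$
with a smooth weight has the form
\beq
I=I_0(y)-\frac12\int h(\xi,y)\ln(\Delta+\xi^2)\,d\xi , \label{I}
\eeq
with $I_0$ and $h$ smooth and $h$ of bounded support.

Put $\Delta=\theta^2$ with $\theta\le0$, and regard $\theta$ as an independent
variable. The derivatives of $I$ in $y$ are continuous up to $\theta=0$ by
dominated convergence, and
\beq
\frac{\partial I}{\partial\theta}
=\int\frac{h\,|\theta|\,d\xi}{\theta^2+\xi^2}\;\longrightarrow\;\pi h(0,y).
\eeq
For $\theta>0$ put $\Delta=0$ and add $\pi\theta\,h(0,y)$ to (\ref{I}). Then
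$I(y,\theta)$ is continuously differentiable across $\theta=0$.

The added term amounts to
\beq
d(u)\to d(u)+X\delta(q-q_*),\qquad X=\pi\theta/\sqrt a .
\eeq
It describes a macroscopic occupation of the mode $q_*\hat y$. This is a
solution of (\ref{ph}), because $D=0$ for that mode. Below the AIT,
$X=-\pi\sqrt{\Delta/a}$.

{\bf 2.} Equations (\ref{h1}), (\ref{h2}) and
$\Delta(y)=[\min(\theta,0)]^2$ are thus $M+2$ continuously differentiable
equations for $(v,T_e,\theta)$. Call the threshold regular if their Jacobian is
nonzero and $\partial\theta/\partial E>0$. Regularity is verified for mutual
drag in Sec.~4.3. By the implicit function theorem, $v$, $T_e$ and $\theta$ are
then continuously differentiable functions of $(E,T)$. The state continues
through the threshold field $E_c(T)$, and
\beq
\Delta\propto(E_c-E)^2\quad(E<E_c),\qquad X\propto E-E_c\quad(E>E_c).
\eeq

{\bf 3.} The elements of $K$ are integrals of type (\ref{I}). For those of $G$
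use
\[
\int h\,\dot d\,dq=\frac{d}{dT}\int h\,d\,dq-\int\dot h\,d\,dq ,
\]
and the same identity for $g$. All these quantities have finite limits as
$E\to E_c$ from below. The determinant of $\Pi(K+i\omega)\Pi$ is a polynomial
of degree $M-1$ in $\omega$. Hence {\it at a regular threshold $\alpha$ and $Q$
have finite limits}, for every $H$ apart from at most $M-1$ values.

The limit is explicit. In $dI/dT$ the derivative in $y$ gives a principal value
integral, and the derivative in $\theta$ gives a contribution from $q_*$ alone:
\beq
G\to G_{\rm p.v.}-\frac{\ell_*}{2}F_*\dot X,\qquad
\dot X=-\frac{\partial X}{\partial E}\,\frac{dE_c}{dT},\qquad
(\psi,F_*)=\frac{q_*^2\beta_e\Tt}{2\pi^2\hbar^3s^2}\,
\overline{\psi\,(v-s)} . \label{Gc}
\eeq
Here $G_{\rm p.v.}$ is (\ref{G}) taken as a principal value in the critical
state, and $F_*X$ is the friction force due to the critical mode. The last term
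of $G$ is missed if one simply sets $\Delta=0$ in (\ref{G}).

\subsection{The Thermal Drag Case}

This is the case in which \cite{GH} finds a divergence. It will be solved
without a moment expansion or an assumption of regularity. Take the Kane
spectrum $p^2=2m_n\varepsilon(1+\varepsilon/\varepsilon_g)$, including
$\varepsilon_g=\infty$, and the scattering laws
\[
W_q\propto q,\qquad \beta_0\propto q,\qquad \nu_i=m/(\kappa p^3),\qquad C_{ee}=0 .
\]
They describe deformation coupling, damping by thermal phonons and scattering
by ions. The constant $\kappa$ measures the ratio $\nu_p/\nu_i$ of the electron
collision frequencies with phonons and with ions. Thermal drag is the limit
$\kappa\to0$ at fixed $\kappa E$, $\kappa H$ and $\kappa P_0$.

Equation (\ref{h1}) now reads
\beq
v(\varepsilon)+\kappa\int_0^{2p}\Gamma\,d(u)\,[v(\varepsilon)-su(q)]\,dq
=v_0(\varepsilon)\equiv\kappa eE\,\frac{p^3}{m^2},\qquad
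\Gamma=\frac{3q^2W_q\Tt}{4\pi^2\hbar^3s}. \label{v}
\eeq
Regard $u$ as a function of $\varepsilon=\varepsilon(q/2)$. Since $\beta_0/W_q$
does not depend on $q$,
\beq
su=\frac{\int_\varepsilon^\infty m^2f_0v\,d\varepsilon}
{\int_\varepsilon^\infty m^2f_0\,d\varepsilon+B_0},\qquad
s\frac{du}{d\varepsilon}=j(\varepsilon)\,(su-v), \label{u}
\eeq
where $B_0=2\pi^2\hbar^3T_e\beta_0/(sW_q)$ and $j>0$ is smooth.

{\bf 1.} At $\kappa=0$ one has $v=v_0$ and $\sigma_iE^2=P_0$. The function $v_0$
increases from zero. By (\ref{u}), $u$ rises at $\varepsilon=0$, tends to zero at
infinity, and has $su''=-jv_0'<0$ at each stationary point. So it has exactly
one maximum $U$, which is nondegenerate and lies where $v_0=sU$. From (\ref{u}),
\beq
U\,\frac{\beta_0}{W_q}=\frac32\,\kappa eE\,\bigl(1,\,(1-sU/v_0)_+\bigr),
\qquad x_+=\max(x,0). \label{U}
\eeq
The right side is proportional to the mean of an increasing function with the
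weight $p^3e^{-\varepsilon/T_e}$. Hence the partial derivative $U_{T_e}$ is
positive.

Consider a field at which $U=1$. Assume that there
$\Lambda=\partial(P_0-\sigma_iE^2)/\partial T_e>0$, i.e., that there is no
overheating instability. Then $dU/dE>0$. Define in this state
\bea
&&\varphi=(1-s/v_0)_+,\qquad f_*=\kappa eE\,\Gamma_*,\qquad
r=(m\nu_i+i\omega)^{-1},\nonumber\\
&&\gamma=\frac{1-\rho_*}{eE}+\frac{U_{T_e}}{\Lambda}\,(v_0+s,\varphi)>0,\qquad
\lambda=\frac{\pi\gamma f_*}{\sqrt a}.
\eea
Both $\gamma$ and $\lambda$ are of order $\kappa$, and $F_*=f_*\varphi$.

The meaning of $\gamma$ is as follows. An extra friction $Y\varphi$ changes $v$
by $-Y(v_0-s)_+/eE$, and this changes $u_*$ by $-Y(1-\rho_*)/eE$. It also lowers
$JE$ by $Y(v_0,\varphi)$ and gives the power $Ys(1,\varphi)$ to the phonons, so
that $T_e$ changes by $-Y(v_0+s,\varphi)/\Lambda$. The total change of $u_*$
is $-\gamma Y$.

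{\bf 2.} The result is that the homogeneous state reaches the AIT at a finite
field $E_c$. With $t=(E_c-E)\,dU/dE$, and uniformly as $t\to0$ and $\kappa\to0$,
\beq
\Delta+\lambda\sqrt\Delta=t\,[1+o(1)], \label{cross}
\eeq
\beq
\alpha+iHQ=\frac{\ell_*}{2e\gamma\sqrt{1+4t/\lambda^2}}
\left[-\dot U\,\frac{(r,\varphi)}{(r,1)}+o(1)\right]. \label{th}
\eeq
The derivation consists of three steps. In them $x=q-q_*$, $S$ is a small fixed
interval around the maximum, and all bounds are uniform in $\Delta>0$.

{\it The state.} Suppose that $v$ is close to $v_0$, and $v'$ to $v_0'$ on $S$.
By (\ref{u}), on $S$ the quantity $1-u$ is comparable to $\Delta+x^2$, and
$v-su=O(x)$. Then $\int_Sd(u)dq$ and $d(u)(v-su)$ are bounded. Equation
(\ref{v}), its derivative and (\ref{h2}) show that $v$, $v'|_S$ and $T_e$ differ
from their zero order values by $O(\kappa)$. Here $v$ is measured in the
supremum norm with a fixed weight $(1+\varepsilon)^{-k}$, $k$ large. The
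supposition is therefore preserved along the branch. A second differentiation
gives $v''=O(\ln|x|)$, so that
\[
1-u=\Delta+ax^2+O(|x|^{5/2}).
\]

{\it Its variation.} Let $\dot T_e$ and $\dot v$ be of order one. For $\dot v$ use
the weighted norm together with the H\"older norm of exponent $1/2$ on $S$. By
(\ref{u}), $\dot u=\dot u_*+\dot u'_*x+O(|x|^{3/2})$, where
$\dot u_*=-\dot\Delta$. Thus
\beq
d'(u)\,\dot u=\dot u_*\,d'(u)+\frac{\dot u'_*\,x}{2(\Delta+ax^2)}
+O(|x|^{-1/2}). \label{split}
\eeq
In the variation of (\ref{v}) this is multiplied by
\[
v(\varepsilon)-su(q)=[v(\varepsilon)-v(\varepsilon_*)]+O(x^2)
\]
and integrated up to $q=2p$. The $O(x^2)$ part gives a bounded integrand.

The last two terms of (\ref{split}) have a primitive that is $O(\ln|x|)$ near
the maximum. Beyond the maximum it is bounded, because the middle term is odd.
Multiplication by $v(\varepsilon)-v(\varepsilon_*)$ gives a function with
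derivative $O(\ln|x|)$ on $S$, which is bounded in the chosen norm.

In the first term of (\ref{split}), $\sqrt\Delta\,d'(u)$ tends to
$\pi\delta(x)/(2\sqrt a)$. The product of its primitive with
$v(\varepsilon)-v(\varepsilon_*)$ has a bounded derivative on $S$ and tends
uniformly to a multiple of $(v-s)_+$. It therefore converges in the H\"older
norm as well. This term is the extra friction $\dot Y[\varphi+o(1)]$, with
\[
\dot Y=\frac{\pi f_*\dot u_*}{2\sqrt{a\Delta}}
=-\frac{\lambda\dot\Delta}{2\gamma\sqrt\Delta}.
\]
Equation (\ref{h2}) is treated in the same way. The remaining terms of the
varied equations contain only $d(u)$. The one proportional to
$\dot v(\varepsilon)$ is removed by dividing by $1+\kappa\int\Gamma d\,dq\ge1$.

The linearized system is thus the invertible system at $\kappa=0$, plus an
operator of norm $O(\kappa)$, plus an operator of rank one. By the meaning of
$\gamma$, its solution satisfies
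$-\dot\Delta=\dot U+o(1)-\gamma\dot Y[1+o(1)]$, that is,
\beq
\dot\Delta\left(1+\frac{\lambda\,[1+o(1)]}{2\sqrt\Delta}\right)=-\dot U+o(1).
\label{dD}
\eeq
The factor in brackets is positive, so the linearized system is invertible for
all $\Delta>0$. The branch exists at a fixed small $1-U>0$ by perturbation in
$\kappa$, and the implicit function theorem continues it until $\Delta=0$.
Equation (\ref{dD}) also holds for derivatives in $E$, and its integral is
(\ref{cross}).

{\it The coefficients.} Since $g'=d'+O(\ln(1-u))$, the singular part of
(\ref{G}) contains (\ref{split}) multiplied by
$1-v(\varepsilon)/s=\Delta-[v(\varepsilon)-v(\varepsilon_*)]/s$. The same
estimates give
\[
\Sigma=-\frac{\ell_*}{2}\dot Y\,[\varphi+o(1)]+O(1).
\]
The operator $K$ contains only $b$, $d$ and $g$, which are uniformly integrable.
Hence $(K+i\omega)^{-1}$ may be replaced by $r$ with a relative error
$O(\kappa)$. The condition $(1,w)=0$ in (\ref{tr}) gives
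$e(\alpha+iHQ)\simeq(r,\Sigma)/(r,1)$. Finally, (\ref{dD}) and (\ref{cross}) give
\[
\dot Y\simeq\frac{\lambda\dot U}{\gamma(\lambda+2\sqrt\Delta)},\qquad
(\lambda+2\sqrt\Delta)^2\simeq\lambda^2+4t,
\]
which proves (\ref{th}).

{\bf 3.} For $\dot U\ne0$ and $\lambda^2\ll t\ll1$ both coefficients grow as
$(E_c-E)^{-1/2}$. For $t\ll\lambda^2$ they saturate, at values of order
$\nu_i/\nu_p$ times those far from the AIT. If the cooling keeps $T_e=T$, then
$\Lambda=\infty$ and $U=E/E_c$, and the saturation value is
\beq
\alpha+iHQ\simeq\frac{s}{2\beta_0(q_*)}\,\frac{dE_c}{dT}\,
\frac{(r,\varphi)}{(r,1)} . \label{sat}
\eeq
It relates both coefficients to the temperature slope of the threshold field.

The imaginary part of $(r,\varphi)(r,1)^*$ is a double integral, with a positive
weight, of
\[
\omega\,[m\nu_i(\varepsilon)-m\nu_i(\varepsilon')]\,
[\varphi(\varepsilon)-\varphi(\varepsilon')].
\]
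Since $m\nu_i$ decreases and $\varphi$ increases, it does not vanish for
$H\ne0$. The phonon NE effect is therefore present for the parabolic spectrum
too, where \cite{GH} gives zero.

\subsection{The Mutual Drag Case}

{\bf 1.} When interelectronic collisions are the fastest process, $v$ does not
depend on $\varepsilon$, so $M=1$. Let $\rho(q)$ have a single nondegenerate
maximum at $q_*>0$. The AIT is then at $v_c=s/\rho_*>s$. With $R=(1,m\nu_i)$ and
$f=(1,F_*)=q_*^2\beta_0\Tt/(2\pi^2\hbar^3s)$, Eqs.~(\ref{h1}) and (\ref{h2}) are
\bea
en_0E&=&F+fX_+,\qquad F=Rv+\frac1s\int_q\beta_0\Tt\,ud,\label{F}\\
en_0vE&=&P+sfX_+,\qquad P=P_0+\int_q\beta_0[\Tt(1+u^2d)-T].\label{P}
\eea
Elimination of $E$ gives
\beq
Rv^2+\int_q\beta_0\Tt\,\frac{1-\rho}{\rho}\,u^2d+(v-s)fX_+
=P_0+(T_e-T)\int_q\beta_0\rho . \label{bal}
\eeq
The left side increases strictly from $0$ to $\infty$ as $v$ rises to $v_c$ and
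then $X$ rises from zero. So there is exactly one state with $v>0$ for each
$T_e>T$, on either side of the AIT.

At the AIT the Jacobian with respect to $(v,\theta,E)$ is proportional to
$f(v-s)\neq0$. The threshold is therefore regular if $X$ and $E$ both have
positive derivatives in $T_e$ along this curve.

{\bf 2.} This can be verified for pure mutual drag, $\nu_i=P_0=0$, with a
parabolic spectrum, $W_q\propto q$ and boundary scattering,
$\beta_0={\rm const}$. Put $k=q/(2\sqrt{mT_e})$ and $\chi=ke^{(1-k^2)/2}$. Then
$\beta_e/\beta_0=\eta\chi$, where $\eta=T_1/T_e$ with a constant $T_1$. At
$v=v_c=s(1+1/\eta)$,
\[
\rho=\frac{\eta\chi}{1+\eta\chi},\qquad 1-u=(1-\chi)(1-\rho),\qquad
\eta\,\partial_\eta u=\rho(1-u).
\]
By (\ref{bal}), $X$ is a positive multiple of $\tau(T_e)-T$ when the latter is
nonnegative, where
\[
\tau=\frac{T_eB}{A+B},\qquad A=\int k^2\,\frac{1-\rho}{\rho}\,u^2d\,dk,\qquad
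B=\int k^2\,[\rho-(1-\rho)u^2d]\,dk .
\]
Here $A>0$ and $A+B>0$.

Where $\chi\le1/2$, the bound $d\le1/[3(1-u)]$ gives
$(1-\rho)u^2d\le2u/3\le\rho$ for $\eta\ge2$. On the remaining bounded interval
the integrand of $B$ tends in the mean to $k^2$ as $\eta\to\infty$. Thus $B>0$
for large $\eta$. Since $\tau<T_e$, the equation $\tau(T_e)=T$ has a root for
every sufficiently low $T$. By Sard's theorem, $\tau'>0$ at the smallest root
for almost all such $T$. Hence $dX/dT_e>0$.

Next, $F\propto T_e^{3/2}\int k^2\,\Tt\,ud\,dk$ at $v=v_c$, and $\Tt$ increases
with $T_e$ at fixed $k$. The series for $d$ gives
\[
(1-u^2)(ud)'=\frac13+\sum_{j\ge1}\frac{4u^{2j}}{(2j+1)(2j+3)}\le\frac43\,d .
\]
With $\rho\le u$ this implies $\eta\,\partial_\eta\ln(ud)\le4/3<3/2$. So $F$
increases with $T_e$, and $dE/dT_e>0$ by (\ref{F}). The threshold is regular.
Moreover $dv_c/dT_e>0$, and the threshold current $J_c=en_0v_c$ has
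$dJ_c/dT>0$, because $\tau'>0$.

{\bf 3.} Regularity persists for small $\nu_i$ and $P_0$. It also persists for
any $M$ at a large but finite interelectronic frequency $\nu_{ee}$. Indeed,
write $v={\rm const}+v_1/\nu_{ee}$. At $1/\nu_{ee}=0$ the equations with
nonconstant $\psi$ determine $v_1$, the others are those for $M=1$, and the
Jacobian is block triangular.

So Sec.~4.1 applies. The limits of $\alpha$ and $Q$ are finite and are given by
(\ref{main}) and (\ref{Gc}). To leading order,
${\cal R}=(C_{ee}+i\omega)^{-1}$.

\section{Thermopower at $\nabla T\parallel{\bf E}\parallel{\bf H}$}

Let $M=1$, with any ratio $\nu_i/\nu_p$, and let $T=T(y)$, where $y$ is now the
coordinate along the current. Then $J$ and $v$ are constant. Define
$\alpha_\parallel$ by
\[
E'=E_{\rm hom}(J,T)+E_1,\qquad E_1=\alpha_\parallel\,\partial_yT .
\]
Assume a regular threshold with $\partial v_c/\partial T_e\ne0$. Then
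$\Delta=1-v/v_c$ has $\Delta_{T_e}\ne0$. The Jacobian with respect to
$(T_e,\theta,E)$ is proportional to $\Delta_{T_e}f(v-s)\neq0$. The state is thus
continuously differentiable in $(J,T)$, and $X\propto J-J_c(T)$.

In this geometry $T_e$ acquires a first order correction $T_{e1}$. The gradient
part of $\Theta$ is $\Theta_g=-(\ell\mu/D)\,\partial_y(\Tt/D)$. Up to bounded
multiples of $\partial_yT$, Eqs.~(\ref{el}) and (\ref{en}) give
\bea
en_0E_1&=&F_{T_e}T_{e1}
+\frac1s\int_q\beta_e\la\mu(\mu v/s-1)\Theta_g\ra,\label{l1}\\
en_0vE_1&=&P_{T_e}T_{e1}+\int_q\beta_e\la(\mu v/s-1)\Theta_g\ra.\label{l2}
\eea

Subtract $s$ times (\ref{l1}) from (\ref{l2}). The angular averages then contain
$(1-\mu)/D^2$, which gives only a logarithm at $u=1$. The integral and its
derivative are of type (\ref{I}) and remain bounded. Hence
\beq
en_0E_1=\Psi_{T_e}T_{e1}+O(\partial_yT),\qquad
\Psi(v,T_e,T)=\frac{P-sF}{v-s}. \label{psi}
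\eeq
The function $\Psi$ contains $d$ only through $u(1-u)d$. Its first derivatives
are therefore finite at the AIT.

In (\ref{l1}), on the other hand,
\[
F_{T_e}\simeq\frac{fX\Delta_{T_e}}{2\Delta},\qquad
\left\la\frac{\mu^2(\mu v/s-1)}{D^2}\right\ra\simeq\frac{v/s-1}{2(1-u)},\qquad
\int\frac{dq}{2(1-u)}\simeq-\frac{X}{2\Delta}.
\]
The last term of (\ref{l1}) is consequently
$-\ell_*f\,\partial_yX/(4\Delta)+o(\partial_yT/\Delta)$. Since $F_{T_e}$
diverges, (\ref{psi}) shows that the left side of (\ref{l1}) is negligible. Thus
\beq
\Delta_{T_e}T_{e1}\simeq\frac{\ell_*}{2}\,\frac{\partial_yX}{X}
\simeq\frac{\ell_*}{2}\,\frac{dJ_c/dT}{J_c-J}\,\partial_yT .
\eeq

In homogeneous states $en_0E=\Psi$, and at the AIT $dv=v\,\Delta_{T_e}dT_e$ for
fixed $T$. Therefore $\Psi_{T_e}/\Delta_{T_e}=v(en_0\,dE/dv-\Psi_v)$, and
\beq
\alpha_\parallel=\frac{\ell_*}{2(J_c-J)}\left[\left(J\frac{dE}{dJ}
-\frac{v\Psi_v}{en_0}\right)\frac{dJ_c}{dT}+o(1)\right]. \label{pole}
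\eeq
Here $dE/dJ$ is the differential resistivity at the AIT. From (\ref{F}) and
(\ref{P}),
\beq
-(v-s)\Psi_v=R(v+s)+\int_q\beta_0\Tt\left[ud\left(\frac1s-\frac uv\right)
+\frac{u(1-u)(ud)'}{v}\right]>0 .
\eeq
In the example of Sec.~4.3, $dE/dJ$ and $dJ_c/dT$ are positive too. The residue
in (\ref{pole}) is then strictly positive, so the thermopower diverges under
pure mutual drag.

\section{Conclusion}

Equation (\ref{main}) gives the thermopower and NE coefficient of hot carriers
without any restriction on the phonon anisotropy. Only one mode becomes
unstable at the AIT, and the logarithm found in \cite{GH} is integrable over $q$.

For a gradient across the current, the coefficients are finite at a regular
threshold for any degree of drag. Under thermal drag the logarithmic divergence
is replaced by the crossover (\ref{th}), with a finite but large saturation
value. For a gradient along the current, the thermopower has the pole
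(\ref{pole}), including under mutual drag, where it was thought to be bounded.

The limits of these results are the following. The coefficients are those of
linear response, with the gradient tending to zero before $E\to E_c$. The
maximum of $u$ is assumed to lie at $q_*>0$. Sections 4.1 and 4.3 hold at each
finite order $M$ and are not claimed to be uniform in $M$. As in \cite{GH},
higher angular harmonics of the electron distribution are omitted. Their
quasilinear relaxation \cite{RK} may round the threshold and change the
saturation value (\ref{sat}). Above $E_c$ only the homogeneous states have been
constructed; their stability and thermoelectric response remain open.

\end{document}
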